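\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Tangle equations, the Jones conjecture, and a knotted band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sikora proved that if the Jones polynomial detects the unknot, then a rational
solution of a system of framed tangle equations
$$\begin{cases} N(X+T_1)=L_1\\ N(X+T_2)=L_2\end{cases}$$
is the only solution of that system. His proof rests on the Gordon--Luecke
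theorem. We give a short elementary proof, in which a tangle is closed up by two
parallel strands tied in a trefoil. It needs no Dehn surgery, no branched covers,
and no classification of rational tangles or of $2$-bridge links.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniqueness of rational solutions}
Let $L_1,L_2$ be framed links, and let $T_1,T_2$ be framed rational tangles which
remain distinct when their framings are forgotten. These data define a
\underline{framed system}
\begin{equation}\label{e.system}
N(X+T_1)=L_1,\qquad N(X+T_2)=L_2
\end{equation}
in an unknown framed tangle $X$. (We use the conventions of \cite{Si}, recalled in
Sec.~\ref{s.prelim}.) Equations of this kind originate in the tangle model of DNA
recombination, \cite{ES}.

By the \underline{Jones conjecture} we mean the assertion that a knot $K$ with
Jones polynomial $J(K)=1$ is the unknot, \cite{Jo}. The purpose of this note is to
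give an elementary proof of the following theorem of Sikora, \cite[Thm.~3]{Si}.

\def\maintheorem{Assume the Jones conjecture. If a framed system \eqref{e.system}
has a rational solution, then it has no other solution, rational or not.}

\begin{theorem}[Proof in Sec.~\ref{s.jones}]\label{t.main}
\maintheorem
\end{theorem}

\subsection{Approach through a knotted band}
Like Sikora, we show that two solutions have the same Kauffman bracket, and that a
tangle with the bracket of a rational tangle equals that tangle. The difficulty
lies in the second step: the Jones conjecture says only that certain closures of
the tangle are unknots, and the tangle has to be recovered from this information.

In \cite{Si} the closures are $N(X)$ and $N(X+\la 1\ra)$. They give two $S^3$
fillings of the double branched cover of $X$, which is therefore a solid torus by
the knot complement theorem of Gordon and Luecke, \cite{GL}. This makes $X$
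rational. The classification of $2$-bridge links then leaves two candidates for
$X$, and a framing computation excludes one of them.

Our observation is that the closure used for this test need not be a rational one,
and that a more knotted closure makes the problem easy. Let $W$ be the tangle
obtained from a diagram of a long trefoil, running from west to east, by replacing
its strand with two parallel ones, see Fig.~\ref{f.band}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.42, rb/.style={thick,double,double distance=4pt}]
\draw[rb] (-9,1.2) -- (-4.5,1.2) .. controls (-3.2,1.2) and (-2.56,1) .. (-2,0)
  -- plot[domain=-2:2,samples=120] ({\x*\x*\x-3*\x},{\x*\x*\x*\x-4*\x*\x})
  .. controls (2.56,1) and (3.2,1.2) .. (4.5,1.2) -- (5.5,1.2);
\foreach \ta/\tb in {-1.97/-1.89,-0.68/-0.36,1.65/1.8}
  {\draw[rb] plot[domain=\ta:\tb,samples=12]
     ({\x*\x*\x-3*\x},{\x*\x*\x*\x-4*\x*\x});}
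\draw[thick,fill=white] (-6.3,1.2) circle (1.1);
\node at (-6.3,1.2) {$X$};
\node at (3.5,-2.2) {$W$};
\end{tikzpicture}
\caption{The link $N(X+W)$. The two strands on the right continue through
$\infty\in S^3$ and return on the left.}
\label{f.band}
\end{figure}

\def\bandprop{For an unframed tangle $X$, the link $N(X+W)$ is the unknot if and
only if $X=\la\infty\ra$.}

\begin{proposition}[Proof in Sec.~\ref{s.band}]\label{p.band}
\bandprop
\end{proposition}

Thus a single closure determines $X$, and there is no second candidate. The proof
consists of two innermost disk arguments. Besides general position, it uses the
Schoenflies theorem, the knottedness of the trefoil, and the fact that every
connected summand of the unknot is trivial, see \cite[Ch.~2--3]{Li2}.

The proposition takes care of the first step too. That step requires the brackets
of $T_1$ and $T_2$ to be linearly independent, which is deduced in \cite{Si} from
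Conway's classification of rational tangles and the calculus of bracket ratios. We
obtain it instead by applying the second step to $T_1$ and $T_2$.

\subsection{Connection with earlier work}
The two-step plan, the linear equations for the bracket of a solution, and the
untwisting in Lemma~\ref{l.untwist} are taken from \cite{Si}.
Corollary~\ref{c.detect} is essentially Sikora's Jones conjecture for tangles, with
a new proof. A statement of that kind was anticipated by Eliahou and Fromentin,
\cite[Sec.~6]{EF}, and Bigelow proved a related one for braids, \cite{Bi}.

The topology we use is classical. Step~1 in Sec.~\ref{s.band} is the standard proof
of Schubert's theorem that satellites of nontrivial knots are nontrivial,
\cite{Sch}. Proving knottedness by gluing non-rational tangles is the method of
Lickorish, \cite{Li1}. Proposition~\ref{p.band} can also be deduced from the much
deeper theorem of Bleiler and Scharlemann that an essential $2$-string tangle has at
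most one complementary tangle in the unknot, \cite{BS}, cf.\ \cite[Sec.~4]{NS}.
Doubled long knots occur in \cite[Sec.~2.2]{Si} as well, where they produce
infinitely many solutions of a single equation. What we add is the use of $W$ as a
test tangle, and the resulting proof of Theorem~\ref{t.main}.

Sikora also proves a separate proposition which keeps track of crossing numbers.
Since $W$ is drawn with twelve crossings and $\la 1\ra$ with one, our argument does
not reproduce his numerical bound. Finally, a proof of the Jones conjecture itself is
claimed in the preprint \cite{CC}. We have not verified it, and we do not use it.

\section{Preliminaries}\label{s.prelim}

\subsection{Tangles and Framings}
A \underline{tangle} is a tame compact $1$-manifold properly embedded in a $3$-ball,
with four ends NW, NE, SW, SE, considered up to isotopy fixing the boundary sphere.
Closed components are allowed. The tangle $\la 0\ra$ consists of two horizontal
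arcs, $\la\infty\ra$ consists of two vertical arcs, and $\la\pm1\ra$ are the two
tangles formed by a single crossing of the diagonals. The \underline{sum} $T+T'$ joins
the eastern ends of $T$ to the western ends of $T'$. The
\underline{numerator closure} $N(T)$ joins NW to NE and SW to SE. A tangle is
\underline{rational} if it is obtained from $\la 0\ra$, or equivalently from
$\la\infty\ra$, by a sequence of $90^\circ$ rotations and additions of $\la\pm1\ra$.

\underline{Framed} links and tangles are given by diagrams with the blackboard
framing. As in \cite[Sec.~4]{Si}, they are taken up to
\underline{balanced isotopy}, under which a framing twist may pass from one
component to another. Hence the framed tangles with the same underlying tangle as
$T$ are the tangles $T^n$, $n\in\Z$, obtained by inserting $n$ twists anywhere in
$T$. A framed tangle is rational if its underlying tangle is.

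\subsection{The Kauffman Bracket}
Let $\Lambda=\Z[A^{\pm1}]$ and $\delta=-A^2-A^{-2}$. The units of $\Lambda$ are the
monomials $\pm A^k$. We write $[L]\in\Lambda$ for the Kauffman bracket of a framed
link, \cite{Ka}, normalized to be $1$ on the crossingless unknot. The Jones
polynomial is $J(L)=(-A^3)^{-w(L)}[L]$, where $w$ is the writhe and
$t^{1/2}=A^{-2}$.

Resolving the crossings of a framed tangle $T$ and replacing each loop by $\delta$
yields a combination $[T]_0\la 0\ra+[T]_\infty\la\infty\ra$. Its coefficients form a
column vector $[T]\in\Lambda^2$. We have $[T^n]=(-A^3)^n[T]$ and, by counting loops
in the four crossingless cases,
\begin{equation}\label{e.pairing}
[N(T+T')]=[T]^{\top}G\,[T'],\qquad\text{where }
G=\begin{pmatrix}\delta&1\\1&\delta\end{pmatrix}.
\end{equation}

The next two lemmas are known, cf.\ \cite{Si} and \cite{Gan} respectively. We
include their proofs.

\begin{lemma}\label{l.untwist}
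Let $\phi$ be a composition of rotations and additions of $\la\pm1\ra$. Then $\phi$
is a bijection on unframed tangles, and there is $M\in GL_2(\Lambda)$ such that
$[\phi(T)]=M[T]$ for all framed $T$. Consequently, the two entries of the bracket of
a framed rational tangle generate the unit ideal of $\Lambda$.
\end{lemma}

\begin{proof}
Each of the operations commutes with resolving the crossings of $T$, so it acts
$\Lambda$-linearly on brackets. Rotation has order four, and the additions of
$\la1\ra$ and $\la-1\ra$ cancel by the second Reidemeister move. Hence the operations
and their matrices are invertible. The bracket of a framed rational tangle is thus
a unit times a column of a matrix in $GL_2(\Lambda)$, which gives the last claim.
\end{proof}

\begin{lemma}\label{l.unit}
If $[L]$ is a unit of $\Lambda$, then $L$ is a knot and $J(L)=1$.
\end{lemma}

\begin{proof}
At $t^{1/2}=1$, the skein relation
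$$t^{-1}J(L_+)-tJ(L_-)=(t^{1/2}-t^{-1/2})J(L_0)$$
shows that crossing changes preserve $J(L)(1)$. So $J(L)(1)=(-2)^{n-1}$ for a link
of $n$ components. If $L_\pm$ are knots, then $L_0$ has two components, and
differentiating the relation at $1$ gives $J(L_+)'(1)-J(L_-)'(1)-2=-2$. So
$J(K)'(1)=0$ for every knot $K$. Now if $J(L)=\pm t^m$, the first fact forces $n=1$
and the sign $+$, and the second forces $m=0$.
\end{proof}

\section{Closing a Tangle with a Knotted Band}\label{s.band}

Nothing in this section involves framings or the Jones conjecture.

\begin{named}{Proposition \ref{p.band}}
\bandprop
\end{named}

\begin{proof}
The two arcs of $\la\infty\ra$ cap off the two ends of the band between the strands
of $W$. Hence $N(\la\infty\ra+W)$ bounds a disk and is the unknot.

Conversely, suppose that $K=N(X+W)$ is the unknot. Write the ball containing $X$ as
$B=D^2\times[0,1]$, with the western ends in $D^2\times\{0\}$ and the eastern ends
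in $D^2\times\{1\}$. The rest of $K$ consists of two parallel strands, which run from
the eastern disk along the trefoil to the western disk, as in Fig.~\ref{f.band}.
They are product strands in a tube $H\cong D^2\times[1,2]$ attached to $B$ along
these two disks. Thus $K$ lies in the solid torus $V=B\cup H$, whose core is a
trefoil. The meridian disk $D=D^2\times\{0\}$ of $V$ meets $K$ twice. Cutting
$(V,K)$ along $D$ gives $(B,X)$ lengthened by a product, which we identify with
$(B,X)$.

We will use the usual \underline{disk swap} twice. Suppose that a disk $F$, with
interior disjoint from $K$, meets a surface $S$ transversely in circles, and that one
of these circles bounds a disk in $S-K$. Take an innermost such disk, substitute it
for the subdisk of $F$ with the same boundary, and push it off $S$. The result is a
disk with boundary $\p F$ and interior disjoint from $K$, which meets $S$ in fewer
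circles.

\smallskip
\noindent\emph{Step 1. Some meridian disk of $V$ is disjoint from $K$.}

Choose a disk $F\subset S^3$ bounded by $K$ which meets $\p V$ transversely in as few
circles as possible. By the disk swap, all these circles are essential in $\p V$.

If there are none, then $F\subset\operatorname{int}V$, and an ambient isotopy of $V$
shrinks $K$ along $F$ to an arbitrarily small circle. A small circle misses some
meridian disk, hence so does $K$.

Otherwise, let $E\subset\operatorname{int}F$ be the disk bounded by a circle
innermost in $F$. If $E$ lay outside $V$, then $\p E$ would have linking number zero
with the core of $V$. It would then be a longitude, that is, a trefoil bounding a
disk. This is impossible, so $E\subset V$, and $E$ is a meridian disk missing $K$.

\smallskip
\noindent\emph{Step 2. The circle $c=\p D^2\times\{1/2\}$ bounds a disk in $B-X$.}

All meridians of $\p V$ are isotopic, so an isotopy near $\p V$ moves the boundary of
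the disk from Step~1 off $\p D$. Among the meridian disks $E\subset V-K$ transverse
to $D$ and with $\p E\cap\p D=\emptyset$, choose one meeting $D$ in as few circles as
possible. By the disk swap, each of these circles encloses in $D$ at least one of the
two points of $K\cap D$.

If there are no circles, put $E'=E$. This is a disk in $B-X$ whose boundary is
essential in the annulus $\p D^2\times[0,1]$.

Otherwise, let $E'\subset E$ be the disk bounded by a circle innermost in $E$. After
cutting along $D$, it is a properly embedded disk in $B-X$. Its boundary lies in one
of the two end disks of $B$, where it encloses one or two ends of $X$. Since $E'$
separates $B$ and misses $X$, there is an even number of ends on each side of it. So
$\p E'$ encloses both ends.

In either case $\p E'$ is isotopic to $c$ in $\p B-X$, and the claim follows.

\smallskip
\noindent\emph{Step 3. $X=\la\infty\ra$.}

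By the Schoenflies theorem, an isotopy of $B$ fixing $\p B$ takes the disk of Step~2
to $D^2\times\{1/2\}$. As $K$ is connected, $X$ has no closed components. So $X$
consists of one arc in the western half of $B$ and one arc in the eastern half. The
knot tied in either arc is a connected summand of the unknot $K$, and hence is
trivial. Therefore $X=\la\infty\ra$.
\end{proof}

\section{Jones Conjecture and Rational Solutions}\label{s.jones}

\begin{corollary}\label{c.detect}
Assume the Jones conjecture. Let $T$ and $R$ be framed tangles, with $R$ rational.
If $[T]=u[R]$ for a unit $u\in\Lambda$, then $T=R$ as unframed tangles.
\end{corollary}

\begin{proof}
Apply to both tangles a sequence of rotations and additions of $\la\pm1\ra$ which
takes $R$ to a framing of $\la\infty\ra$. By Lemma~\ref{l.untwist}, this affects
neither the hypothesis nor the conclusion. Now $N(R+W)$ is a framed unknot, so by
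\eqref{e.pairing},
$$[N(T+W)]=u\,[N(R+W)]$$
is a unit. By Lemma~\ref{l.unit} and the Jones conjecture, $N(T+W)$ is the unknot. By
Proposition~\ref{p.band}, the underlying tangle of $T$ is $\la\infty\ra$.
\end{proof}

Two applications of this corollary prove the theorem of the Introduction.

\begin{named}{Theorem \ref{t.main}}
\maintheorem
\end{named}

\begin{proof}
We claim that $[T_1]$ and $[T_2]$ are linearly independent over $\Q(A)$. Both are
nonzero by Lemma~\ref{l.untwist}, so otherwise $[T_2]=u[T_1]$ for some nonzero
$u\in\Q(A)$. The same lemma provides $a,b\in\Lambda$ with
$a[T_1]_0+b[T_1]_\infty=1$, whence
$$u=a[T_2]_0+b[T_2]_\infty\in\Lambda.$$
By symmetry, $u^{-1}\in\Lambda$. Corollary~\ref{c.detect} then says that $T_1=T_2$ as
unframed tangles, contrary to the definition of a framed system. This proves the
claim.

Let $X$ be a rational solution of \eqref{e.system} and let $Y$ be any solution. By
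\eqref{e.pairing},
$$([Y]-[X])^{\top}G\,[T_i]=[L_i]-[L_i]=0\qquad\text{for } i=1,2.$$
Since $\det G=\delta^2-1\ne0$, the vectors $G[T_1]$ and $G[T_2]$ form a basis of
$\Q(A)^2$. Hence $[Y]=[X]$. By Corollary~\ref{c.detect}, $Y=X^n$ for some $n\in\Z$.
Finally, $(-A^3)^n[X]=[Y]=[X]\neq0$ gives $n=0$, so $Y=X$ as framed tangles.
\end{proof}

\end{document}
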